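\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\renewcommand\d{\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand\Sloc{\Sigma_{\mathrm{loc}}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Slowly decaying random potentials]{Sharp counting of bound states and the range of localization for slowly decaying random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an attractive Anderson-type potential multiplied by the envelope $\scal{x}^{-\alpha}$. For every single-site distribution and every negative energy $E$ above the bottom of the ergodic spectrum, we find the number of bound states below $E$ as $\alpha\downarrow0$, with an exponentially small relative error. For H\"older continuous distributions we prove that dynamical localization holds uniformly in $\alpha$ exactly at those negative energies where the ergodic model is dynamically localized. With no localization hypothesis, we prove that all but an exponentially small fraction of the bound states below $E$ decay exponentially with a mass independent of $\alpha$. This sharpens a theorem of Figotin, Germinet, Klein and M\"uller.
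\end{abstract}

\maketitle

\section{Introduction and results}

When an attractive ergodic random potential is damped at infinity, the spectrum below zero breaks up into isolated eigenvalues. One would like to know how much of the ergodic model these bound states retain when the damping is very slow. Figotin, Germinet, Klein and M\"uller \cite{FGKM} posed this question for the operator
\begin{equation}\label{defH}
H_\alpha:=H[\lambda\gamma_\alpha],\qquad H[g]:=-\Delta+gV_\omega\quad\text{on }\mathrm L^2(\R^d),
\end{equation}
where $\lambda>0$ is fixed, $\gamma_\alpha(x):=\scal{x}^{-\alpha}=(1+|x|^2)^{-\alpha/2}$ with $\alpha>0$, and
\begin{equation}\label{defV}
V_\omega(x):=-\sum_{j\in\Z^d}\omega_j\,u(x-j).
\end{equation}
As in \cite{FGKM}, the $\omega_j\in[0,1]$ are independent and identically distributed with $\E\,\omega_0>0$, and $u\ge0$ is bounded and compactly supported with $v:=\int u>0$. We put $U:=\sum_ju(\cdot-j)$ and $U_0:=\|U\|_\infty$. We denote by $\omega_+$ the top of the support of the law of $\omega_0$, and we discard the null set on which some $\omega_j$ exceeds $\omega_+$.

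For a constant $t\ge0$ the operator $H[t]$ is ergodic. Let $N_t$ be its right-continuous integrated density of states and $E_0(t)$ the bottom of its almost sure spectrum. The function $E_0$ is continuous and strictly decreasing. For $E\in\,]E_0(\lambda),0[$ we may therefore define $\nu_0\in\,]0,1[$ and a radius $R$ by
\[
E_0(\nu_0\lambda)=E,\qquad R=R_\alpha(E):=\nu_0^{-1/\alpha}.
\]
Finally, $n(A,E)$ counts the eigenvalues of $A$ in $]-\infty,E]$ with multiplicity.

The main theorem of \cite{FGKM} has three parts. The first says that $H_\alpha$ has infinitely many negative eigenvalues if $\alpha<2$. The second gives the almost sure bounds
\begin{equation}\label{old}
d\log\tfrac1{\nu_0}\le\liminf_{\alpha\downarrow0}\alpha\log n(H_\alpha,E)\le\limsup_{\alpha\downarrow0}\alpha\log n(H_\alpha,E)\le d\log\tfrac{\lambda U_0}{|E|}.
\end{equation}
The third gives, for distributions with a bounded density, localization uniformly in $\alpha$ on some interval at the bottom of the spectrum. Other work on related models treats a fixed exponent in one dimension \cite{BMT}, or eigenvalues created by a decaying non-random perturbation of an Anderson Hamiltonian \cite{MV,Sa}. We know of no later improvement of the second or third part.

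Here we replace \eqref{old} by an asymptotic formula, and we determine the full range of negative energies for uniform localization. The counting function is governed by
\[
M_\alpha(E):=\int_{\R^d}N_{\lambda\gamma_\alpha(x)}(E)\,\d x .
\]
Its size is described by
\[
\Phi(\sigma):=-\log\P\{\omega_0\ge\omega_+-\sigma\},\qquad
\Psi(\alpha):=\inf_{\sigma>0}\Bigl\{\frac\sigma\alpha+\sigma^{-d/2}\Phi(\sigma)\Bigr\}.
\]
Let $\chi_x$ be the indicator function of the unit cube centered at $x\in\Z^d$, and $\|\cdot\|_2$ the Hilbert--Schmidt norm. Transport is measured by
\[
T_p(g,x,I):=\sup_{|f|\le1}\E\,\bigl\|\scal{\,\cdot-x}^pf(H[g])\chi_I(H[g])\chi_x\bigr\|_2^2,
\]
with the supremum over Borel functions. Part (3b) of \cite[Theorem 1]{FGKM} states that $T_p(\lambda\gamma_\alpha,0,I)$ is bounded in $\alpha$ for an interval $I$ at the bottom of the spectrum. The region of localization $\Sloc(t)$ of the ergodic model is the set of $E<0$ lying in an open interval $I$ with $T_p(t,0,I)<\infty$ for all $p\ge0$. It includes the negative energies outside the spectrum. In the localization statements we assume that, for some $\kappa\in\,]0,1]$,
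\begin{equation}\label{holder}
\sup_{s\in\R}\P\{\omega_0\in[s,s+\eta]\}\le C\eta^\kappa\qquad(\eta>0).
\end{equation}

\begin{theorem}\label{main}
Let $H_\alpha$ be given by \eqref{defH}--\eqref{defV}.
\begin{enumerate}
\item Let $I\subset\,]E_0(\lambda),0[$ be compact. Almost surely, for all sufficiently small $\alpha>0$ and all $E\in I$,
\begin{equation}\label{count}
\Bigl|\frac{n(H_\alpha,E)}{M_\alpha(E)}-1\Bigr|\le R^{-1/17}.
\end{equation}
Moreover, $\lim_{\alpha\downarrow0}\alpha\log n(H_\alpha,E)=d\log(1/\nu_0)$. If $\omega_0$ is not almost surely constant, there are non-random $c,C>0$ such that, for the same $\alpha$ and $E$,
\begin{equation}\label{second}
\e^{-C\Psi(\alpha)}R^d\le n(H_\alpha,E)\le\e^{-c\Psi(\alpha)}R^d .
\end{equation}

\item Assume \eqref{holder}, and let $I\subset\,]-\infty,0[$ be a compact interval.
\begin{enumerate}
\item If $I\subset\Sloc(\lambda)$, there are $C,\vartheta>0$ such that
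\begin{equation}\label{dyn}
\sup_{\alpha>0}\E\Bigl[\sup_{|f|\le1}\bigl\|\chi_yf(H_\alpha)\chi_I(H_\alpha)\chi_x\bigr\|_2^2\Bigr]\le C\e^{-|x-y|^\vartheta}
\end{equation}
for $x=0$ and all $y\in\Z^d$. In particular, $\sup_{\alpha>0}T_p(\lambda\gamma_\alpha,0,I)<\infty$ for all $p$. Conversely, the latter property implies that the interior of $I$ lies in $\Sloc(\lambda)$.

\item If $I\subset\Sloc(t)$ for all $t\in\,]0,\lambda]$, then \eqref{dyn} holds for all $x,y\in\Z^d$. Furthermore, there is $m>0$ such that for all $\eps,q\in\,]0,1[$ there is $C$ with the following property. For each $\alpha>0$, with probability at least $q$, every normalized eigenfunction $\varphi$ of $H_\alpha$ with eigenvalue in $I$ has a center $x_\varphi\in\Z^d$ with
\begin{equation}\label{sule}
\|\chi_y\varphi\|\le C\e^{|x_\varphi|^\eps}\e^{-m|y-x_\varphi|}\qquad(y\in\Z^d).
\end{equation}
Conversely, if $\sup_{\alpha>0}\sup_{x\in\Z^d}T_p(\lambda\gamma_\alpha,x,I)<\infty$ for all $p$, then the interior of $I$ lies in $\Sloc(t)$ for all $t\in\,]0,\lambda]$.
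\end{enumerate}

\item Assume \eqref{holder}, and let $E\in\,]E_0(\lambda),0[$ be arbitrary. There are $m,c>0$ such that, for each sufficiently small $\alpha$, the following holds with probability at least $1-\e^{-1/\alpha}$. In any orthonormal system of eigenfunctions of $H_\alpha$ with eigenvalues at most $E$, all members $\varphi$ but at most $\e^{-c/\alpha}M_\alpha(E)$ have a center $x_\varphi$ with
\begin{equation}\label{most}
\int_{|y-x_\varphi|\ge r}|\varphi(y)|^2\,\d y\le\e^{-mr}\qquad\text{for all }r\ge\alpha^{-23}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the lower bound in \eqref{old} is always the true value. The upper bound agrees with it only if $E_0(\nu_0\lambda)=-\nu_0\lambda U_0$. This forces the periodic ground state to be constant, and hence $\omega_+U=U_0$ almost everywhere. That is the case settled in \cite[Corollary 1]{FGKM}.

It is suggested in \cite[Section 3]{FGKM} that $n(H_\alpha,E)/l^d\to N_\lambda(E)$ for some non-random confinement length $l$. By \eqref{count} this is true with $l^d=M_\alpha(E)/N_\lambda(E)$. By \eqref{second}, $l/R\to0$ when $\omega_0$ is not constant. Spatial integrals of the density of states also govern eigenvalue counts in spectral gaps at large coupling \cite{ADH}.
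\end{remark}

\begin{remark}
We always have $\Psi(\alpha)=o(1/\alpha)$. If $0<\P\{\omega_0=\omega_+\}<1$, as for Bernoulli variables, then $\Psi(\alpha)\asymp\alpha^{-d/(d+2)}$. For the uniform distribution, $\Psi(\alpha)\asymp\alpha^{-d/(d+2)}|\log\alpha|^{2/(d+2)}$.
\end{remark}

\begin{remark}
The initial-scale estimate in \cite{FGKM} comes from the absence of finite-volume spectrum, a property that is monotone in the envelope. Part (2) uses no such property. For example, let $d=1$, let $u$ be supported in $[0,1]$ and bounded away from zero on an interval, and let $\omega_0$ have a bounded density. Then $\Sloc(t)=\,]-\infty,0[$ for all $t>0$ by \cite[Theorem 1.2]{HSS}, so (2b) covers every negative energy. In any dimension, the conclusions of (2b) hold near $E_0(\lambda)$ by Lemma~\ref{lemreg}(ii) below.

The passage from dynamical bounds to an initial-scale estimate is due to Germinet and Klein \cite{GK3}. Rojas-Molina \cite{RM} extended it to non-ergodic operators, under hypotheses that are uniform in space. In (2a) nothing is assumed about the couplings $t<\lambda$, although the envelope passes through all of them.
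\end{remark}

\begin{remark}
The estimate \eqref{sule} is the SULE property of \cite{DJLS}. In (2b) the event on which it holds depends on $\alpha$. This is unavoidable: by Proposition~\ref{nosule}, \eqref{sule} almost surely fails to hold for all $\alpha$ at once. So part (3a) of \cite[Theorem 1]{FGKM} should be read for each fixed $\alpha$, with an $\alpha$-independent mass.
\end{remark}

\begin{remark}
We have not removed \eqref{holder} from parts (2) and (3), so they do not cover Bernoulli distributions. Nor do we identify the constants in \eqref{second}. The exponents $1/17$ and $23$ are not optimized.
\end{remark}

Part (1) is proved in Section~\ref{seccount}. Section~\ref{secmsa} contains a multiscale analysis, from which parts (2) and (3) follow in Sections~\ref{secrange} and~\ref{secmost}. Section~\ref{secexc} proves Proposition~\ref{nosule}.

Throughout, $\Lambda_L(x)$ is the open cube of side $L$ centered at $x$, and $\|\cdot\|_G$ is the norm of $\mathrm L^2(G)$. The Dirichlet and Neumann restrictions to $G$ are $H_G[g]$ and $H^N_G[g]$. Constants $c,C>0$ may change from line to line. They depend on the model and on the energies considered, but not on $\alpha$, on $\omega$, or on the position of a cube.

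\section{The asymptotic number of bound states}\label{seccount}

Part (1) of Theorem~\ref{main} is an immediate consequence of the next result.

\begin{theorem}\label{thmcount}
Let $I\subset\,]E_0(\lambda),0[$ be compact. As $\alpha\downarrow0$, uniformly in $E\in I$:
\begin{enumerate}
\item[(i)] $n(H_\alpha,E)\le CR^d$ for every $\omega$, and almost surely
\[
n(H_\alpha,E)=M_\alpha(E)+O(R^{d-1/16});
\]
\item[(ii)] $R^{d-o(1)}\le M_\alpha(E)\le CR^d$;
\item[(iii)] if $\omega_0$ is not constant, $\e^{-C\Psi(\alpha)}R^d\le M_\alpha(E)\le\e^{-c\Psi(\alpha)}R^d$.
\end{enumerate}
\end{theorem}

We use some standard facts \cite{CL,PF}. One has $E_0(t)=\inf\sigma(-\Delta-t\omega_+U)\le-t\omega_+v$, and $E_0$ is Lipschitz with constant $U_0$. Also $H[t]\ge E_0(t)$ for every $\omega$. For a cube $\Lambda$ of integer side,
\begin{equation}\label{DN}
\E\,n(H_\Lambda[t],E)\le|\Lambda|\,N_t(E)\le\E\,n(H^N_\Lambda[t],E).
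\end{equation}
If $G$ is tiled by unit cubes and $0\le g\le t$, Neumann bracketing gives
\begin{equation}\label{weyl}
n(H^N_G[g],0)\le C(1+t)^{d/2}|G|,\qquad N_t(0)\le C(1+t)^{d/2}.
\end{equation}
Since $\tau H[t]\ge H[\tau t]$ for $\tau\ge1$, we also have
\begin{equation}\label{scaling}
N_t(E/\tau)\le N_{\tau t}(E),\qquad E_0(\tau t)\le\tau E_0(t)\qquad(\tau\ge1).
\end{equation}

The first lemma is a Lifshitz tail estimate in the manner of Kirsch and Simon \cite{KS1,KS2}. We include the proof because we need the dependence on $\Phi$ in both directions.

\begin{lemma}\label{lemlif}
Uniformly for $t$ in a compact subset of $]0,\infty[$ and for small $\eps>0$,
\[
N_t(E_0(t)+\eps)\ge c\,\eps^{d/2}\exp\bigl(-C\eps^{-d/2}\Phi(c\eps)\bigr).
\]
If $\omega_0$ is not constant, then also $N_t(E_0(t)+\eps)\le\exp\bigl(-c\eps^{-d/2}\Phi(C\eps)\bigr)$.
\end{lemma}

\begin{proof}
Let $\psi>0$ be the periodic ground state of $-\Delta-t\omega_+U$. By Harnack's inequality we may assume $c\le\psi\le1$. With $W:=\sum_j(\omega_+-\omega_j)u(\cdot-j)\ge0$, we have
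\[
\scal{\psi f,(H[t]-E_0(t))\psi f}=\int\bigl(|\nabla f|^2+tW|f|^2\bigr)\psi^2 .
\]
The min-max principle on Dirichlet cubes gives $\tilde N(c\eps)\le N_t(E_0(t)+\eps)\le\tilde N(C\eps)$, where $\tilde N$ is the integrated density of states of $-\Delta+W$. So it suffices to estimate $\tilde N(\eps)$, which obeys the analogue of \eqref{DN}.

Take a cube of side $\ell=\lceil\pi(2d/\eps)^{1/2}\rceil$. Its Dirichlet operator has an eigenvalue at most $\eps$ if $\omega_j\ge\omega_+-\eps/(2U_0)$ for the at most $C\ell^d$ sites that influence the cube. This gives the lower bound.

For the upper bound fix $\sigma_1>0$ with $\Phi(\sigma_1)>0$. Choose $\eta\in\,]0,\frac14[$ so small that a set of at most $2\ell^d$ elements has at most $\exp(\Phi(\sigma_1)\ell^d/4)$ subsets of size less than $\eta\ell^d$. Put $A:=4/(\eta v)$, and let $\Lambda$ be a cube of side $\ell:=\lfloor\pi((2+AU_0)\eps)^{-1/2}\rfloor$. Call $j$ interior if $\supp u(\cdot-j)\subset\Lambda$. For small $\eps$ there are between $\frac34\ell^d$ and $2\ell^d$ interior sites. Let $S$ be the set of those with $\omega_j<\omega_+-A\eps$.

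Suppose $|S|\ge\eta\ell^d$. Write $f\in\mathrm H^1(\Lambda)$ as $f_0+f_1$, with $f_0$ constant and $\int f_1=0$. We use $W\ge A\eps\sum_{j\in S}u(\cdot-j)$, the bound $|f|^2\ge\frac12|f_0|^2-|f_1|^2$, and Poincar\'e's inequality. They give
\[
\int_\Lambda\bigl(|\nabla f|^2+W|f|^2\bigr)\ge2\eps\|f_0\|^2+\bigl(\pi^2\ell^{-2}-AU_0\eps\bigr)\|f_1\|^2\ge2\eps\|f\|^2 .
\]
Hence a Neumann eigenvalue at most $\eps$ requires $|S|<\eta\ell^d$, and there is never more than one such eigenvalue. In that event at least $\ell^d/2$ interior sites lie outside $S$. For $A\eps\le\sigma_1$, a union bound over the possible sets $S$ yields
\[
\tilde N(\eps)\le\exp\bigl(\tfrac14\Phi(\sigma_1)\ell^d-\tfrac12\Phi(A\eps)\ell^d\bigr)\le\exp\bigl(-\tfrac14\Phi(A\eps)\ell^d\bigr).\qedhere
\]
\end{proof}

The second lemma is a quantitative ergodic theorem. Its errors are shifts of the energy, so that no continuity of $N_t$ is needed.

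\begin{lemma}\label{lemlocal}
Let $J\subset\,]-\infty,0[$ be compact. Almost surely, for all large even $\ell$, all cubes $\Lambda=\Lambda_{\ell^2}(\ell^2z)$ with $z\in\Z^d$ and $|z|\le\ell^3$, all $t\in[0,\lambda]$ and all $E\in J$,
\[
N_t\bigl(E-\tfrac C\ell\bigr)-C\ell^{-1/4}\le\frac{n(H_\Lambda[t],E)}{|\Lambda|}\le\frac{n(H^N_\Lambda[t],E)}{|\Lambda|}\le N_t\bigl(E+\tfrac C\ell\bigr)+C\ell^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be a cube of side $\ell$. Choose $\zeta_1^2+\zeta_2^2=1$ on $Q$ with $|\nabla\zeta_i|\le C\ell^{-1/2}$, where $\zeta_1$ vanishes near $\partial Q$ and $\zeta_2$ is supported in the boundary layer of width $\lceil\ell^{1/2}\rceil$. The IMS localization formula and \eqref{weyl}, applied to the layer, give
\[
n(H^N_Q[t],E)\le n(H_Q[t],E+C/\ell)+C\ell^{d-1/2}.
\]
By \eqref{DN}, the expectations of $\ell^{-d}n(H_Q[t],E)$ and $\ell^{-d}n(H^N_Q[t],E)$ therefore lie between $N_t(E-C/\ell)-C\ell^{-1/2}$ and $N_t(E+C/\ell)+C\ell^{-1/2}$.

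Divide $\Lambda$ into $\ell^d$ such cubes, all integer translates of one another. The normalized counts are bounded by $C$. For large $\ell$ they are independent within each of the $2^d$ parity classes of cubes. By Hoeffding's inequality, their average differs from its mean by more than $\ell^{-1/4}$ with probability at most $C\exp(-c\ell^{1/2})$.

Take a union bound over $z$ and over $(t,E)$ in a grid of mesh $1/\ell$. The Borel--Cantelli lemma and Dirichlet--Neumann bracketing prove the claim on the grid. It extends to all $(t,E)$ by monotonicity in $E$, since changing $t$ by $1/\ell$ changes the operators by at most $U_0/\ell$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcount}]
Put $t_0:=\nu_0\lambda$ and note that $\log R\asymp1/\alpha$. For $\alpha\le\frac12$ we introduce
\begin{equation}\label{laplace}
M^*(E):=\int_{\R^d}N_{\lambda|x|^{-\alpha}}(E)\,\d x
=\frac{|\mathbb S^{d-1}|\,R^d}{\alpha}\int_0^\infty N_{t_0\e^\sigma}(E)\,\e^{-d\sigma/\alpha}\,\d\sigma .
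\end{equation}
Here we substituted $|x|=R\e^{-\sigma/\alpha}$; the integrand vanishes for $|x|>R$. By \eqref{weyl}, $M^*(E)\le CR^d$. By \eqref{scaling} and a dilation of $x$,
\begin{equation}\label{dil}
M^*(E/\tau)\le\tau^{d/\alpha}M^*(E)\qquad(E<0,\ \tau\ge1).
\end{equation}

We first prove (ii) and (iii) for $M^*$. By \eqref{scaling} and the Lipschitz continuity of $E_0$, we have $E-E_0(t_0\e^\sigma)\asymp\sigma$ for $0<\sigma\le1$. Lemma~\ref{lemlif} and monotonicity in the coupling give, for $\sigma$ below some fixed $\sigma_2>0$,
\begin{equation}\label{Mlow}
M^*(E)\ge cR^d\e^{-d\sigma/\alpha}N_{t_0\e^\sigma}(E)\ge cR^d\sigma^{d/2}\exp\Bigl(-\frac{d\sigma}\alpha-C\sigma^{-d/2}\Phi(c\sigma)\Bigr).
\end{equation}
As $\sigma$ may be fixed arbitrarily small, $M^*(E)\ge R^{d-o(1)}$.

Suppose $\omega_0$ is not constant. Then $\Phi$ is bounded away from zero near $0$, so $\Psi(\alpha)\to\infty$ and the factor $\sigma^{d/2}$ in \eqref{Mlow} can be absorbed in the exponential. Since $\alpha\Psi(\alpha)\to0$, near-minimizers in the definition of $\Psi$ tend to zero. Taking $c\sigma$ to be one of them gives $M^*(E)\ge\e^{-C\Psi(\alpha)}R^d$. In the other direction,
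\[
N_{t_0\e^\sigma}(E)\,\e^{-d\sigma/(2\alpha)}\le\e^{-c\Psi(\alpha)}\qquad\text{for all }\sigma>0 .
\]
For $\sigma\le\sigma_2$ this follows from Lemma~\ref{lemlif}. For $\sigma>\sigma_2$ the left side is at most $C\e^{-c/\alpha}$ by \eqref{weyl}. Inserting this in \eqref{laplace} gives $M^*(E)\le C\e^{-c\Psi(\alpha)}R^d$, and the prefactor is absorbed by decreasing $c$.

It remains to compare $n(H_\alpha,E)$ and $M_\alpha(E)$ with $M^*(E)$. Let $\ell\in[R^{1/4},2R^{1/4}]$ be even. Let $B$ be a cube of side at most $8R$ that contains the ball $\{|x|\le3R\}$ and is tiled by cubes $\Lambda_{\ell^2}(\ell^2z)$. Choose $\zeta_1^2+\zeta_2^2=1$ with $|\nabla\zeta_i|\le C/R$, where $\zeta_1$ is supported in $\{|x|\le3R\}$ and $\zeta_2$ in $\{|x|\ge2R\}$. On the latter set $\lambda\gamma_\alpha\le2^{-\alpha}t_0$. On functions supported there, \eqref{scaling} gives
\[
H_\alpha\ge E_0(2^{-\alpha}t_0)\ge2^{-\alpha}E\ge E+c\alpha .
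\]
Since $R^{-2}=o(\alpha)$, the IMS formula shows that this region contributes no eigenvalue:
\begin{equation}\label{cut}
n(H_B[\lambda\gamma_\alpha],E)\le n(H_\alpha,E)\le n(H_B[\lambda\gamma_\alpha],E+CR^{-2}).
\end{equation}
With \eqref{weyl} this gives $n(H_\alpha,E)\le CR^d$.

The tiles that meet $\{|x|\le R^{3/4}\}$ contribute $O(R^{3d/4})$ to all counts and integrals, by \eqref{weyl}. For $x,y$ in any other tile $\Lambda$ we have $|\gamma_\alpha(y)-|x|^{-\alpha}|\le C/\ell$. So we may apply Lemma~\ref{lemlocal} with $t=\lambda|x|^{-\alpha}$, at the cost of an energy shift $C/\ell$, and average over $x\in\Lambda$. Summing over the tiles and using bracketing in \eqref{cut}, we find
\[
M^*(E-C/\ell)-CR^{d-1/16}\le n(H_\alpha,E)\le M^*(E+C/\ell)+CR^{d-1/16}.
\]
The same bounds hold for $M_\alpha(E)$, by comparing the integrands. Finally, \eqref{dil} gives $|M^*(E\pm C/\ell)-M^*(E)|\le CR^d/(\alpha\ell)=O(R^{d-1/16})$. So both $n(H_\alpha,E)$ and $M_\alpha(E)$ equal $M^*(E)+O(R^{d-1/16})$. This proves (i). It also transfers (ii) and (iii) to $M_\alpha$, because $\Psi(\alpha)=o(\log R)$.
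\end{proof}

\section{Multiscale analysis for slowly varying envelopes}\label{secmsa}

We need a multiscale analysis that is local in space and whose constants do not depend on $\alpha$. The version below follows the two-box scheme of von Dreifus and Klein \cite{DK}; see also \cite{FS,GK1}. The layer-by-layer estimate is akin to the radial descent in \cite{Ch}.

In Sections~\ref{secmsa}--\ref{secmost} we assume \eqref{holder}, and $|x|$ denotes the maximum norm, except inside $\scal{x}$. This affects only constants. We fix $E<0$ and put $a:=|E|/2$. The letter $\xi$ denotes an energy in $[-3a,-a]$, and envelopes are measurable functions with $0\le g\le\lambda$. Restrictions of $H[g]$ to sets at distance at least $r_0$ are independent, where $r_0$ depends only on $\supp u$.

We collect three deterministic facts. First, the heat kernel of $H[g]$ at time one is bounded. Hence every orthonormal system of eigenfunctions with negative eigenvalues satisfies
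\begin{equation}\label{trace}
\sum_\varphi\|\chi_x\varphi\|^2\le C\qquad(x\in\Z^d).
\end{equation}

Second, let $\zeta$ be a cutoff function with derivatives of order one and two bounded by $C$. If $|\Delta f|\le C|f|$ on a set $S$ containing the unit neighborhood of $\supp\nabla\zeta$, Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\|[\Delta,\zeta]f\|\le C\|f\|_S .
\end{equation}

Third, let $f\in\mathrm H^1(G)$ solve $(H[g]-\xi)f=0$ in $G$, and suppose $H_G[g]-\xi\ge4\mu^2$ with $\mu>0$. Then we have the Agmon estimate
\begin{equation}\label{agmon}
\bigl\|(\e^{\mu\dist(\cdot,G^c)}-1)f\bigr\|_G\le\|f\|_G .
\end{equation}
Indeed, use the Euclidean distance and put $h:=\min\{\e^{\mu\dist(\cdot,G^c)}-1,N\}$. Then
\[
4\mu^2\|hf\|^2\le\scal{hf,(H[g]-\xi)hf}=\|f\nabla h\|^2\le\mu^2\|(h+1)f\|_G^2 .
\]
So $\|hf\|\le\|f\|_G$, and we let $N\to\infty$.

Choose $A\ge1$ with $\lambda U_0\e^{-A}\le a/4$, and put $\rho:=\e^{A/\alpha}$. The potential of $H_\alpha$ is at least $-a/4$ for $|y|\ge\rho$. By bracketing and \eqref{agmon},
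\begin{equation}\label{confine}
n(H_\alpha,-a/2)\le C\rho^d,\qquad\|\varphi\|_{\{|y|\ge r\}}\le C\e^{-\mu(r-\rho)}
\end{equation}
for all normalized eigenfunctions $\varphi$ with eigenvalue at most $-a$. Here $\mu>0$ depends only on $a$.

\begin{lemma}[Wegner estimate]\label{lemweg}
Let $\Lambda$ be a cube of integer side $L$. For all envelopes $g$, all $E'\le-a/2$ and all $\eta>0$,
\[
\P\{\dist(\sigma(H_\Lambda[g]),E')\le\eta\}\le CL^{2d}\eta^\kappa .
\]
Let $G$ be an open set at distance at least $r_0$ from $\Lambda$. Suppose that, for every $\omega$, the spectrum of $H_G[g]$ in $]-\infty,-a/2]$ consists of at most $N$ eigenvalues, $N\ge1$. Then the probability that some $\xi$ is within $\eta$ of both $\sigma(H_\Lambda[g])$ and $\sigma(H_G[g])$ is at most $CNL^{2d}\eta^\kappa$.
\end{lemma}

\begin{proof}
We use Stollmann's argument \cite{St}, and may assume $\eta\le a/8$. The $k$th eigenvalue $\xi_k(\omega)$ of $H_\Lambda[g]$ is a non-increasing function of at most $CL^d$ real variables. By \eqref{weyl}, only $k\le CL^d$ matter.

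Suppose $|\xi_k(\omega)-E'|\le\eta$. On the span of the first $k$ eigenfunctions,
\[
\scal{f,gUf}\ge-\scal{f,gV_\omega f}\ge\tfrac a4\|f\|^2 .
\]
Adding $s:=12\eta/a$ to all variables therefore lowers $\xi_k$ by at least $3\eta$. It follows that
\[
\P\{|\xi_k-E'|\le\eta\}\le\P\{\xi_k(\omega)\ge E'-\eta\}-\P\{\xi_k(\omega+s\mathbf 1)\ge E'-\eta\}.
\]
Shift the variables one at a time. By monotonicity and \eqref{holder}, each shift changes the probability by at most $Cs^\kappa$. This proves the first claim. The second follows by conditioning on $H_G[g]$ and applying the first, with $2\eta$, at each of its eigenvalues.
\end{proof}

Let $L$ be odd. We call $x\in\Z^d$ \emph{$(L,\beta,\xi)$-good} for $g$ if every solution $f\in\mathrm H^1(\Lambda_{3L}(x))$ of $(H[g]-\xi)f=0$ satisfies
\[
\|f\|_{\Lambda_L(x)}\le\e^{-\beta}\|f\|_{\Lambda_{3L}(x)},
\]
and \emph{bad} otherwise. By Rellich's theorem the bad pairs $(\omega,\xi)$ form a $\sigma$-compact set, so the events below are measurable. Points $x,y$ are \emph{$L$-separated} if $|x-y|\ge4L$. For a closed interval $J\subset[-3a,-a]$ we write
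\[
p(x,y;L,\beta):=\P\{x\text{ and }y\text{ are both $(L,\beta,\xi)$-bad for some }\xi\in J\}.
\]

Put $\theta:=(20d+12)/\kappa$. We call a coupling $t\in[0,\lambda]$ \emph{regular} if, for every sufficiently large odd $L$, there is $\delta>0$ such that
\begin{equation}\label{init}
\P\{x\text{ is $(L,\theta\log L,\xi)$-bad for some }\xi\in[E-\delta,E+\delta]\}\le L^{-2d-1}
\end{equation}
whenever $x\in\Z^d$ and $|g-t|\le\delta$ on $\Lambda_{3L}(x)$. Our scales are $L_k:=3^{2^k}$, so that $L_{k+1}=L_k^2$.

\begin{theorem}\label{thmmsa}
Let $K\subset[0,\lambda]$ be a compact set of regular couplings. There are $\delta\in\,]0,a[$, $m\in\,]0,1]$ and $k_*$ with the following property. Let $\alpha\le\delta$, $g=\lambda\gamma_\alpha$, $J=[E-\delta,E+\delta]$, and
\[
D_\alpha:=\{y\in\R^d:\dist(\lambda\gamma_\alpha(y),K)\le\delta\}.
\]
If $k\ge k_*$, and $x,y$ are $L_k$-separated with $\Lambda_{3L_k}(x)\cup\Lambda_{3L_k}(y)\subset D_\alpha$, then
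\[
p(x,y;L_k,mL_k)\le\exp(-L_k^{1/10}).
\]
\end{theorem}

The statement remains true if $\delta$ is decreased or $k_*$ is increased. We shall always take $k_*$ so large that $L_{k_*}\ge r_0$ and $(3L_k)^{d/2}\le\e^{mL_k/2}$ for $k\ge k_*$.

\begin{proof}
\emph{The induction step.} Let $L$ be large and odd, and let $x,x'$ be $L^2$-separated. Assume that $p(y,y';L,\beta)\le L^{-2d-1}$ for all $L$-separated $y,y'$ whose cubes of side $3L$ lie both in $\Lambda_{3L^2}(x)$ or both in $\Lambda_{3L^2}(x')$. We claim that, for a constant $C_1$ and all $0\le w\le\beta-C_1$,
\begin{equation}\label{step}
p(x,x';L^2,\beta')\le\e^{-\sqrt L}+CL^{6d+2}\e^{-\kappa w},\qquad\beta':=(L-16\sqrt L)(\beta-w-C_1).
\end{equation}

Put $\Lambda^{(i)}:=\Lambda_{(L+2i)L}(x)$, so that $\Lambda^{(0)}=\Lambda_{L^2}(x)$ and $\Lambda^{(L)}=\Lambda_{3L^2}(x)$. For $0\le i<L$ the layer $S_i:=\Lambda^{(i)}\setminus\Lambda^{(i-1)}$ is tiled by cubes $\Lambda_L(y)$ with $y\in x+L\Z^d$, and these satisfy $\Lambda_{3L}(y)\subset\Lambda^{(i+1)}$. Call the layer bad at $\xi$ if one of its points $y$ is $(L,\beta,\xi)$-bad. Call $x$ resonant at $\xi$ if $\dist(\sigma(H_{\Lambda^{(i)}}[g]),\xi)\le\e^{-w}$ for some $0\le i<L$.

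Suppose $x$ is not resonant, and let $f$ be a solution in $\Lambda^{(L)}$. Take a cutoff $\zeta$ that equals one on $\Lambda^{(i-1)}$ and drops to zero in the middle of $S_i$. Then $(H_{\Lambda^{(i)}}[g]-\xi)\zeta f=-[\Delta,\zeta]f$, so \eqref{cacc} gives $\|f\|_{\Lambda^{(i)}}\le C\e^w\|f\|_{S_i}$. If $S_i$ is not bad, then $\|f\|_{S_i}\le3^{d/2}\e^{-\beta}\|f\|_{\Lambda^{(i+1)}}$, and hence
\[
\|f\|_{\Lambda^{(i)}}\le\e^{-(\beta-w-C_1)}\|f\|_{\Lambda^{(i+1)}}.
\]
For a bad layer we use only $\|f\|_{\Lambda^{(i)}}\le\|f\|_{\Lambda^{(i+1)}}$. With $s:=\lceil\sqrt L\rceil$, we conclude that $x$ is $(L^2,\beta',\xi)$-good if it is not resonant and has fewer than $8s$ bad layers.

Among $8s$ bad layers there are $2s$ whose indices are congruent modulo $4$. They contain $2s$ pairwise $L$-separated points, all bad at the same $\xi$. Grouping these into $s$ independent pairs, we see that this happens for some $\xi\in J$ with probability at most
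\[
\bigl((3L)^{2d}L^{-2d-1}\bigr)^s\le\tfrac12\e^{-\sqrt L}.
\]
The same applies to $x'$. By Lemma~\ref{lemweg} and \eqref{weyl}, $x$ and $x'$ are resonant at a common $\xi$ with probability at most $CL^2L^{2d}L^{4d}\e^{-\kappa w}$. This proves \eqref{step}.

We use \eqref{step} in two ways. If $\beta=\theta\log L$, the choice $w=\beta/2$ gives
\begin{equation}\label{step1}
p(x,x';L^2,L)\le(L^2)^{-2d-1}.
\end{equation}
If $\beta\ge\sqrt L$, the choice $w=L^{1/4}$ gives
\begin{equation}\label{step2}
p\bigl(x,x';L^2,L\beta(1-3L^{-1/4})\bigr)\le\exp\bigl(-(L^2)^{1/10}\bigr).
\end{equation}
In both cases the new exponent is at least the square root of the new scale $L^2$, and the new probability is at most $(L^2)^{-2d-1}$. So \eqref{step2} can be applied next.

\emph{A common starting scale.} For each $t\in K$ choose a large $k(t)$, and $\delta(t)>0$ such that \eqref{init} holds at the scale $L_{k(t)}$. Cover $K$ by finitely many intervals $]t_i-\delta(t_i)/2,t_i+\delta(t_i)/2[$, and put $k_*:=\max_ik(t_i)+2$. The Lipschitz constant of $\gamma_\alpha$ is at most $C\alpha$. So we can choose $\delta\le\min_i\delta(t_i)/4$ so small that, for $\alpha\le\delta$, every cube of side $3L_{k_*}$ in $D_\alpha$ satisfies $|g-t_i|\le\delta(t_i)$ for some $i$.

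Inside such a cube we start from \eqref{init}, apply \eqref{step1} once, and then apply \eqref{step2}. This gives $p(y,y';L,\sqrt L)\le L^{-2d-1}$ at the scale $L=L_{k_*-1}$, for all $L$-separated pairs whose cubes of side $3L$ lie in it. From this scale on we apply \eqref{step2} to arbitrary separated pairs in $D_\alpha$. The theorem follows with
\[
m:=L_{k_*-1}^{-1/2}\prod_{k\ge k_*-1}\bigl(1-3L_k^{-1/4}\bigr)>0.\qedhere
\]
\end{proof}

The next lemma supplies regular couplings. The proof of (i) adapts the argument of \cite{GK3}.

\begin{lemma}\label{lemreg}
A coupling $t\in[0,\lambda]$ is regular if \emph{(i)} $E\in\Sloc(t)$, or if \emph{(ii)} $E\le E_0(t)$.
\end{lemma}

\begin{proof}
By stationarity we may take $x=0$. Write $\Lambda:=\Lambda_{3L}(0)$ and $H:=H[t]$, and let $f$ solve $(H[g]-\xi)f=0$ in $\Lambda$.

(i) Put $w:=(4d+3)/\kappa$ and $q:=w+\theta+1$. Let $\eta:=L^{-q}$, $z:=E+\mathrm i\eta$ and $\delta:=\eta/(1+U_0)$. Let $I\ni E$ be an interval as in the definition of $\Sloc(t)$, and let $X\in C_c^\infty(I;[0,1])$ equal one near $E$. We split
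\[
\frac1{s-z}=\frac{X(s)}{s-z}+G(s).
\]
The first term is bounded by $1/\eta$ and supported in $I$, so $T_p(t,0,I)$ controls it. The second satisfies $|G^{(r)}(s)|\le C_r\scal{s}^{-1-r}$ for all $r\ge0$, uniformly in $\eta\le1$. For such functions $\|\chi_yG(H)\chi_{y'}\|\le C_p\scal{y-y'}^{-p}$ for every $p$, with $C_p$ depending only on $d$, $p$, the constants $C_r$ and a bound on the potential \cite{GK2}. Therefore
\[
\E\,\|\chi_y(H-z)^{-1}\chi_{y'}\|^2\le C_p\,\eta^{-2}\scal{y-y'}^{-2p}\qquad\text{for every }p .
\]
Take $p$ large. By Chebyshev's inequality and Lemma~\ref{lemweg}, for large $L$ the bounds
\begin{equation}\label{two}
\|\chi_{\Lambda_L(0)}(H-z)^{-1}\chi_{\Lambda\setminus\Lambda_{2L}(0)}\|\le L^{-q},\qquad\|(H_\Lambda[t]-z)^{-1}\|\le L^w
\end{equation}
both hold with probability at least $1-L^{-2d-1}$. This event does not involve $\xi$ or $g$.

Assume \eqref{two}. Our choice of $\delta$ gives $\|(H-z)f\|_\Lambda\le2\eta\|f\|_\Lambda$. Let $\zeta$ equal one on $\Lambda_{5L/2}(0)$ and be supported in $\Lambda_{11L/4}(0)$. Put $F:=-(H_\Lambda[t]-z)^{-1}[\Delta,\zeta]f$. Then
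\[
\|F\|\le CL^w\|f\|_\Lambda,\qquad\|\zeta f-F\|\le2L^{w-q}\|f\|_\Lambda ,
\]
and $(H-z)F=0$ in $\Lambda_{5L/2}(0)$. Let $\zeta'$ equal one on $\Lambda_{2L}(0)$ and be supported in $\Lambda_{9L/4}(0)$. Then $\zeta'F=-(H-z)^{-1}[\Delta,\zeta']F$. So \eqref{cacc} and \eqref{two} give $\|F\|_{\Lambda_L(0)}\le CL^{-q}\|F\|$. Altogether,
\[
\|f\|_{\Lambda_L(0)}\le CL^{w-q}\|f\|_\Lambda\le L^{-\theta}\|f\|_\Lambda .
\]

(ii) If $t>0$, then \eqref{DN} and Lemma~\ref{lemlif} show that $H_\Lambda[t]\ge E+1/L$ outside an event of probability at most $(3L)^d\exp(-cL^{d/2})$. If $t=0$, this bound always holds for large $L$. With $\delta:=(2L(1+U_0))^{-1}$ it implies $H_\Lambda[g]-\xi\ge1/(2L)$. Now \eqref{agmon} gives
\[
\|f\|_{\Lambda_L(0)}\le\bigl(\e^{\sqrt{L/8}}-1\bigr)^{-1}\|f\|_\Lambda\le L^{-\theta}\|f\|_\Lambda .\qedhere
\]
\end{proof}

\section{The range of uniform localization}\label{secrange}

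We now prove part (2) of Theorem~\ref{main}. The difficulty is that nothing is known about $H_\alpha$ outside $D_\alpha$. We rely on the fact that $H_\alpha$ has only $C\rho^d$ eigenvalues in the relevant range. A single Wegner estimate then excludes tunneling to the whole exterior of a cube, as in part (ii) of the next lemma.

\begin{lemma}\label{lemtail}
In the setting of Theorem~\ref{thmmsa}, let $L=L_k$ with $k\ge k_*$, let $x\in\Z^d$, and let $r\ge100L$ be an integer. Suppose that $D_\alpha$ contains $\Lambda_{3L}(x)$ and the annulus $\{r/4\le|y-x|\le4r\}$. Let $\varphi$ range over the normalized eigenfunctions of $H_\alpha$ with eigenvalue $\xi\in J$, and put $m_1:=m/10$.
\begin{enumerate}
\item[(i)] Outside an event of probability at most $Cr^d\exp(-L^{1/10})$, every $\varphi$ for which $x$ is $(L,mL,\xi)$-bad satisfies
\[
\|\varphi\|_{\{r/2\le|y-x|\le2r\}}\le\e^{-m_1r}.
\]
\item[(ii)] Outside an event of probability at most $C\rho^dr^{2d}\exp(-L^{1/10})$, every $\varphi$ satisfies
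\[
\|\chi_x\varphi\|\le\e^{-mL}\qquad\text{or}\qquad\|\varphi\|_{\{|y-x|\ge2r\}}\le\e^{-m_1r/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Theorem~\ref{thmmsa} to all pairs $(x,y)$ with $y\in x+L\Z^d$ and $\Lambda_{3L}(y)$ inside the annulus. Outside the stated event, all these $y$ are good whenever $x$ is bad. Let $S_0$ be the union of the grid cubes $\Lambda_L(y)$ that meet $\{r/2\le|y-x|\le2r\}$. Obtain $S_{i+1}$ from $S_i$ by adding all adjacent grid cubes. As long as $(i+2)L\le r/4$, the set $S_{i+1}$ lies in the annulus, and
\[
\|\varphi\|_{S_i}\le3^{d/2}\e^{-mL}\|\varphi\|_{S_{i+1}}\le\e^{-mL/2}\|\varphi\|_{S_{i+1}}.
\]
At least $r/(5L)$ such steps are possible, which proves (i).

(ii) Suppose both alternatives fail. Then $x$ is bad, so outside the event in (i) the bound of (i) holds. Put $\Lambda:=\Lambda_{2r}(x)$ and $G:=\{|y-x|>5r/4\}$. Let $\zeta_1$ equal one for $|y-x|\le2r/3$ and vanish for $|y-x|\ge5r/6$. Let $\zeta_2$ vanish for $|y-x|\le3r/2$ and equal one for $|y-x|\ge7r/4$. By \eqref{cacc} and our assumption,
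\[
\|(H_\alpha-\xi)\zeta_i\varphi\|\le C\e^{-m_1r},\qquad\|\zeta_i\varphi\|\ge\e^{-m_1r/2}\qquad(i=1,2).
\]
So $\xi$ is within $C\e^{-m_1r/2}$ of the spectra of both $H_\Lambda[\lambda\gamma_\alpha]$ and $H_G[\lambda\gamma_\alpha]$. By \eqref{confine} and the min-max principle, Lemma~\ref{lemweg} applies with $N=C\rho^d$. It bounds the probability of this event by $C\rho^dr^{2d}\e^{-\kappa m_1r/2}$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{main}]
\emph{Proof of \eqref{dyn}.} By compactness it suffices to treat a small interval around each $E\in I$. In case (a) take $K=\{\lambda\}$ and $x=0$. In case (b) take $K=[0,\lambda]$ and any $x\in\Z^d$. By Lemma~\ref{lemreg}, Theorem~\ref{thmmsa} applies; let $J$ be the interval it provides. For all Borel functions $|f|\le1$,
\[
\|\chi_yf(H_\alpha)\chi_J(H_\alpha)\chi_x\|_2\le Q:=\sum_\varphi\|\chi_x\varphi\|\,\|\chi_y\varphi\| ,
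\]
where $\varphi$ runs through an orthonormal basis of eigenfunctions with eigenvalues in $J$. By \eqref{trace} we always have $Q\le C$. The same bound holds if $J$ is replaced by a subinterval.

Put $r_\alpha:=\lfloor\e^{\delta/(2\lambda\alpha)}\rfloor$, and note that $0\le1-\gamma_\alpha(y)\le\alpha\log\scal{y}$. In both cases there is therefore $\alpha_0\in\,]0,\delta]$ such that, for $\alpha\le\alpha_0$,
\[
\{y:|y-x|\le5r_\alpha\}\subset D_\alpha,\qquad r_\alpha\ge100L_{k_*},\qquad\rho\le r_\alpha^C .
\]
For $\alpha>\alpha_0$ the radius $\rho$ is bounded, and \eqref{confine} gives $Q\le C\e^{-\mu|x-y|}$. So let $\alpha\le\alpha_0$. We may assume $r:=|x-y|\ge4L_{k_*}$, and we distinguish three ranges.

If $r\le3r_\alpha$, let $L=L_k$ be the largest scale with $4L\le r$. Then $L\ge\sqrt r/2$. Outside an event of probability at most $\exp(-L^{1/10})$, one of $x,y$ is good at each eigenvalue in $J$. In that case \eqref{trace} gives
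\[
Q\le\e^{-mL}\sum_\varphi\|\varphi\|^2_{\Lambda_{3L}(x)\cup\Lambda_{3L}(y)}\le CL^d\e^{-mL}.
\]
So the expectation in \eqref{dyn} is at most $C\exp(-cr^{1/20})$.

If $3r_\alpha<r\le4\rho$, apply Lemma~\ref{lemtail}(ii) with the radius $r_\alpha$ and the largest scale $L$ with $100L\le r_\alpha$. Outside the exceptional event, each of the at most $C\rho^d$ terms of $Q$ is at most $\e^{-mL}$. Since $\rho\le r_\alpha^C$, the expectation is at most $C\exp(-cr_\alpha^{1/20})$. As $r\le4r_\alpha^C$, this is at most $C\exp(-r^\vartheta)$ for a suitable $\vartheta>0$.

If $r>4\rho$, one of $|x|,|y|$ is at least $r/2$, and \eqref{confine} gives $Q\le Cr^d\e^{-\mu r/4}$. This proves \eqref{dyn}.

\emph{Proof of \eqref{sule}.} In case (b) we have $D_\alpha=\R^d$. For $\alpha>\delta$, \eqref{confine} gives the claim with $x_\varphi=0$. For $\alpha\le\delta$, let $x_\varphi$ maximize $\|\chi_x\varphi\|$ over $\Z^d$. Then $\|\varphi\|_{\Lambda_L(x_\varphi)}\ge(3L)^{-d/2}\|\varphi\|_{\Lambda_{3L}(x_\varphi)}$, so $x_\varphi$ is bad at every scale $L_k$ with $k\ge k_*$.

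Let $T\ge100L_{k_*}$. Apply Lemma~\ref{lemtail}(i) to all $x\in\Z^d$ and all integers $r\ge T+|x|^\eps$, each time with the largest scale $L\le r/100$. The exceptional events have total probability at most
\[
\sum_{x\in\Z^d}\ \sum_{r\ge T+|x|^\eps}Cr^d\exp(-cr^{1/20}).
\]
This does not depend on $\alpha$ and tends to zero as $T\to\infty$. Outside these events, $\|\chi_y\varphi\|\le\e^{-m_1|y-x_\varphi|}$ whenever $|y-x_\varphi|\ge T+|x_\varphi|^\eps$. As $m_1\le1$, \eqref{sule} follows with $C=\e^T$.

\emph{The converse statements.} In case (a) let $t=\lambda$ and $x_\alpha=0$. In case (b) let $t\in\,]0,\lambda]$, and choose $x_\alpha\in\Z^d$ with $\lambda\gamma_\alpha(x_\alpha)\to t$ as $\alpha\downarrow0$. Then $g_\alpha:=\lambda\gamma_\alpha(\cdot+x_\alpha)\to t$ locally uniformly, so $H[g_\alpha]\to H[t]$ in the strong resolvent sense. By stationarity and the hypothesis, $T_p(g_\alpha,0,I)\le C_p$.

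If $f$ is continuous with $|f|\le1$ and has compact support in the interior of $I$, then $f(H[g_\alpha])\to f(H[t])$ strongly. Lower semicontinuity of the Hilbert--Schmidt norm and Fatou's lemma give
\[
\E\,\|\scal{\,\cdot\,}^pf(H[t])\chi_0\|_2^2\le C_p .
\]
A Borel function $|f|\le1$ that vanishes outside the interior of $I$ is a limit of such functions in $\mathrm L^2$ of the density of states measure $B\mapsto\E\,\|\chi_B(H[t])\chi_0\|_2^2$. Along a subsequence, the corresponding operators $f_n(H[t])\chi_0$ converge almost surely in Hilbert--Schmidt norm. Another application of Fatou's lemma extends the bound to $f$.
\end{proof}

\section{Localization of most bound states}\label{secmost}

Most bound states below $E$ live near the sphere of radius $R$, where $E$ is close to the bottom of the spectrum of the local ergodic model. This is why part (3) needs no hypothesis on $E$.

\begin{proof}[Proof of part (3) of Theorem~\ref{main}]
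Put $t_0:=\nu_0\lambda$. By Lemma~\ref{lemreg}(ii), Theorem~\ref{thmmsa} applies to $K=[0,t_0]$. Decrease $\delta$ so that $E-\delta>E_0(\lambda)$ and $t_0+\delta<\lambda$. Then
\[
D_\alpha\supset\{|y|\ge R_1\},\qquad R_1:=\bigl(\lambda/(t_0+\delta)\bigr)^{1/\alpha},\qquad\e^{c/\alpha}\le R_1\le\e^{-c/\alpha}R .
\]

We discard two groups of eigenfunctions. The first consists of those with eigenvalue below $E-\delta$. By Theorem~\ref{thmcount}(i) it has at most $CR_\alpha(E-\delta)^d$ members. The second consists of those with $\|\varphi\|^2_{\{|y|\le101R_1\}}\ge\frac12$. By \eqref{trace} it has at most $CR_1^d$ members. Both numbers are at most $\e^{-c/\alpha}R^d$. By Theorem~\ref{thmcount}(ii), after decreasing $c$, their sum is at most $\e^{-c/\alpha}M_\alpha(E)$.

Each remaining $\varphi$ has its eigenvalue in $J$. By \eqref{confine} it has a site $x=x_\varphi\in\Z^d$ with
\[
100R_1\le|x|\le3\rho,\qquad\|\chi_x\varphi\|\ge c\rho^{-d/2}.
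\]
Let $L$ be the smallest scale $L_k\ge\alpha^{-11}$, so that $L\le\alpha^{-22}$. For small $\alpha$ we have $k\ge k_*$, $L\le R_1$ and $c\rho^{-d/2}>\e^{-mL}$.

Call an integer $r\in[100L,10\rho]$ admissible for $x$ if $r\le|x|/5$ or $r\ge5|x|$. For such $r$, the cube and the annulus in Lemma~\ref{lemtail} lie in $D_\alpha$. Apply part (ii) of that lemma to all $x$ in the above range and all admissible $r$. The exceptional events have total probability at most
\[
C\rho^{4d+1}\exp(-\alpha^{-11/10})\le\e^{-1/\alpha}.
\]
Outside them, every remaining $\varphi$ satisfies $\|\varphi\|_{\{|y-x_\varphi|\ge2r\}}\le\e^{-m_1r/2}$ for all admissible $r$.

For $s\in[200L,20\rho]$ there is an admissible $r\in[s/60,s/2]$. Indeed, take $\lfloor s/2\rfloor$ if it is admissible, and $\lfloor|x_\varphi|/5\rfloor$ otherwise. Hence $\|\varphi\|_{\{|y-x_\varphi|\ge s\}}\le\e^{-m_1s/120}$. For $s\ge20\rho$, \eqref{confine} bounds the same norm by $C\e^{-\mu(s-4\rho)}\le\e^{-\mu s/2}$. Since $200\sqrt d\,L\le\alpha^{-23}$ for small $\alpha$, this proves \eqref{most} in the Euclidean norm, with a smaller mass.
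\end{proof}

\section{Exceptional exponents}\label{secexc}

As $\alpha\downarrow0$, more and more eigenvalues move down past any given one, and this forces resonances. The phenomenon resembles the instability of localization under rank one perturbations found in \cite{Go,DMS}.

\begin{proposition}\label{nosule}
Suppose that $u$ is bounded away from zero near the origin and that $\omega_0$ is not constant. For almost every $\omega$ there are no $E_1\in\,]E_0(\lambda),0[$, $C,m>0$ and $\eps\in\,]0,1[$ such that \eqref{sule} holds, with suitable centers, for all $\alpha\in\,]0,1]$ and all normalized eigenfunctions of $H_\alpha$ with eigenvalue at most $E_1$.
\end{proposition}

\begin{proof}
Under these hypotheses, almost surely, the spectrum of $H[\lambda]$ contains an interval starting at $E_0(\lambda)$ in which it is pure point with eigenvalues of finite multiplicity \cite[Remark 1.3 and Corollary 1.4]{GK4}. Fix such an $\omega$, and suppose the constants exist. Choose an eigenvalue $E\in\,]E_0(\lambda),E_1[$ of $H[\lambda]$ whose eigenprojection $P$ has finite rank.

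Below, $\varphi$ is a normalized eigenfunction of some $H_\alpha$, $\alpha\le1$, with eigenvalue $\xi\le E_1$. By \eqref{sule}, for all $s$ above some $s_0$,
\begin{equation}\label{tight}
\begin{aligned}
|x_\varphi|\le s&\ \Longrightarrow\ \|\varphi\|_{\{|y|\ge2s\}}\le\e^{-ms/2},\\
|x_\varphi|\ge s&\ \Longrightarrow\ \|\varphi\|_{\{|y|\le s/2\}}\le\e^{-m|x_\varphi|/4}.
\end{aligned}
\end{equation}

\emph{Step 1. If $\alpha_n\to0$, $\xi_n\to E$ and $\inf_n\|\varphi_n\|_{\{|y|\le r\}}>0$ for some $r$, then $\|P\varphi_n\|\to1$.} By \eqref{tight} the centers are bounded and the sequence is tight. It is bounded in $\mathrm H^2$, and hence precompact in $\mathrm L^2$. Every limit point is a normalized eigenfunction of $H[\lambda]$ with eigenvalue $E$.

\emph{Step 2.} Since $P$ has finite rank, $\|P\varphi\|\ge\frac12$ implies $\|\varphi\|_{\{|y|\le r\}}\ge\frac14$ for a fixed $r$. By Step 1 there is therefore $\delta>0$, with $E_0(\lambda)<E-\delta$ and $E+\delta<E_1$, such that
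\begin{equation}\label{dich}
\|P\varphi\|\ne\tfrac12\qquad\text{whenever }\alpha\le\delta\text{ and }|\xi-E|\le\delta .
\end{equation}
Moreover, $(\xi-E)P\varphi=P(H_\alpha-H[\lambda])\varphi$, and $\|P(H_\alpha-H[\lambda])\|\to0$ as $\alpha\downarrow0$. So there is $\alpha_1\in\,]0,\delta]$ such that $\alpha\le\alpha_1$ and $\|P\varphi\|\ge\frac12$ imply $|\xi-E|\le\delta$.

\emph{Step 3. There are $\alpha_2\le\alpha_1$ and an eigenfunction $\varphi$ of $H_{\alpha_2}$ with $\|P\varphi\|>\frac12$.} Let $\psi=P\psi$ be a unit vector. Since $\|(H_\alpha-E)\psi\|\to0$, there are intervals $J_\alpha$ shrinking to $E$ with $\chi_{J_\alpha}(H_\alpha)\psi\to\psi$. Fix $r$ with $\|\psi\|_{\{|y|>r\}}\le\frac14$. For small $\alpha$, an orthonormal basis of eigenfunctions with eigenvalues in $J_\alpha$ then satisfies
\[
\sum_\varphi\|\varphi\|^2_{\{|y|\le r\}}\ge\tfrac14 .
\]
By \eqref{tight} and \eqref{trace}, at most $Cs^d$ of them have $|x_\varphi|\le s$, for each $s\ge s_0$. By \eqref{tight} again, those with $|x_\varphi|>s$ contribute at most $\frac18$ to the sum if $s$ is large, independently of $\alpha$. So one of the others has $\|\varphi\|_{\{|y|\le r\}}\ge c$, and Step 1 applies.

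\emph{Step 4.} Let the eigenvalue found in Step 3 be the $k$th one, and let $\xi_k(\alpha)$ denote the $k$th eigenvalue of $H_\alpha$ for $0<\alpha\le\alpha_2$. By the min-max principle, $\xi_k$ is continuous and non-decreasing. It tends to $E_0(\lambda)$ as $\alpha\downarrow0$, because $E_0(\lambda)$ is in the essential spectrum of $H[\lambda]$.

Let $\mathcal A$ be the set of $\alpha\in\,]0,\alpha_2]$ for which the eigenspace of $\xi_k(\alpha)$ contains a unit vector with $\|P\varphi\|\ge\frac12$. For $\alpha\in\mathcal A$, Step 2 gives $|\xi_k(\alpha)-E|\le\delta$. The unit sphere of the eigenspace is connected, so by \eqref{dich} all its vectors satisfy $\|P\varphi\|>\frac12$.

The operator $H_\alpha$ is norm-resolvent continuous in $\alpha>0$. Hence, if $\alpha_n\to\alpha>0$, any normalized eigenfunctions for $\xi_k(\alpha_n)$ have a subsequence converging to an eigenfunction for $\xi_k(\alpha)$. It follows that $\mathcal A$ is both closed and open in $]0,\alpha_2]$. It contains $\alpha_2$, so it is the whole interval. This contradicts $\xi_k(\alpha)\to E_0(\lambda)<E-\delta$.
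\end{proof}

\end{document}
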